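\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Geometric intersection theory beyond\\ quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract} Barlet and Magn\'usson constructed an intersection theory with positive rational multiplicities on nearly smooth complex spaces. These are now known to be exactly the spaces with quotient singularities. We extend the theory to all rational homology manifolds among the Brieskorn--Pham hypersurfaces and among the normal varieties with a torus action of complexity at most one, and to their products and normal equidimensional images. For normal weighted homogeneous isolated threefold singularities we give a complete answer: the theory exists on the space and its square if and only if the link is a rational homology sphere and the orbit space is not a fake projective plane.\\
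Intersections depend analytically on weakly normal parameters. An example shows that this restriction cannot be dropped, even for quotient singularities.

\parag{AMS classification} 32 C 25, 14 C 17, 32 S 50.

\parag{Key words} Geometric intersection theory, rational homology manifold, analytic family of cycles, torus action, fake projective plane.

\tableofcontents

\section*{Introduction}

Two analytic cycles meeting properly in a complex manifold have a strictly positive multiplicity along every component of their intersection. The intersection cycle varies analytically with the two cycles. Barlet and Magn\'usson [BM] carried this theory, with rational multiplicities, to the {\em nearly smooth} spaces, that is, the normal spaces which are locally finite images of manifolds. Xu [X] and Liu [Li] have recently proved that every such space has quotient singularities. So the method of smooth finite covers can go no further. Our purpose is to show that the theory itself does.

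Other extensions of intersection theory to singular spaces are known. Mumford [Mu] intersects curves in any normal surface. Vistoli [V] multiplies rational equivalence classes on Alexander schemes. Andersson and Samuelsson Kalm [AS] work in an arbitrary space, with those cycles which are locally cut out by a cycle of an ambient manifold. On a rational homology manifold, Poincar\'e duality and the classes of Borel and Haefliger [BH] give a product of arbitrary cycles, but they give no information on the sign of the multiplicities. We call a space $N$ {\em positively smooth} when this last product is positive on $N\times N$. This is the largest class stable under products on which the theory can exist (proposition \ref{max}). The problem is to prove that a given space belongs to it.

We prove that the following spaces are positively smooth as soon as they are rational homology manifolds:
\begin{itemize}
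\item the hypersurfaces $x_0^{a_0}+\dots+x_n^{a_n}=0$, $n\geq 2$ (theorem \ref{BP});
\item the normal varieties on which a torus acts with an orbit of codimension at most one, in particular the normal weighted homogeneous surfaces (theorem \ref{torus});
\item the normal cones over flag manifolds (corollary \ref{flag}).
\end{itemize}
It is then natural to ask whether the same holds for all normal weighted homogeneous isolated singularities. We settle this in dimension three. It holds with exactly one family of exceptions, the singularities whose orbit space is a fake projective plane (theorem \ref{three}). We have no such classification in higher dimension, or without homogeneity.

The main tool reverses the direction of the local models of [BM]. If a finite group $\Gamma$ lies in a connected group of automorphisms of a germ, then positivity passes from the quotient by $\Gamma$ back to the germ (theorem \ref{ascent}). The use of general translates goes back to Kleiman [Kl]. Here the translates fix the singular point, so they do not produce transversality. For threefolds we combine them with a blow-up formula and the orbifold Bogomolov--Miyaoka--Yau inequality.

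Section 3 establishes the intersection theory on all these spaces. We use topological fundamental classes, and we do not extend the classes of [BM] with values in $\omega^{\bullet}$. Analytic dependence on parameters is stated in [BM, theorem 3.3.2] for every reduced parameter space. We show that this fails on $(\C^2/\pm1)\times\C^2$, and we prove it for weakly normal parameter spaces.

\section{Positively smooth complex spaces}

Complex spaces are reduced. A {\em cycle} has pure dimension and positive rational coefficients. It is {\em integral} if these are integers. For continuous and analytic families of cycles see [BM.14, ch. IV] and [BM, 3.1]. Cohomology has rational coefficients, and $H_j$ denotes rational Borel--Moore homology.

\subsection{Definition and first properties}

A normal space $N$ of pure dimension $n$ is {\bf rationally smooth} if, for every $x\in N$, the group $H^j_{\{x\}}(N)$ is $\Q$ for $j=2n$ and zero otherwise. The cap product with $[N]$ then identifies $H^j_A(N)$ with $H_{2n-j}(A)$ for every analytic subset $A$. So a cycle $Y$ of codimension $p$ has a fundamental class $c_Y\in H^{2p}_{|Y|}(N)$. For a holomorphic map $f:M\to N$ and a cycle $X$ in $M$ put
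\begin{equation}\label{def}
X._fY:=f^*c_Y\cap[X]\ \in\ H_{2(\dim X-p)}\big(|X|\cap f^{-1}|Y|\big).
\end{equation}
If $|X|\cap f^{-1}|Y|$ has dimension $\dim X-p$, this is a combination of its components, with rational coefficients of unknown sign. The construction is local and bilinear. If $\pi:M'\to M$ is proper on the support of a cycle $X'$, then
\begin{equation}\label{proj}
\pi_*(X'._{f\circ\pi}Y)=(\pi_*X')._fY.
\end{equation}
See [BH] and [F, 19.1] for this formalism.

Let $\rho:M\to N$ be a map with finite fibres between rationally smooth spaces of the same dimension, and put $\rho^*Y:=M._\rho Y$. For irreducible $Y$ this is the sum of the components of $\rho^{-1}(Y)$, each weighted by the local degree of $\rho$ at its general point. Indeed $\rho$ is open and locally proper, and we may apply (\ref{proj}) near such a point. We have $c_{\rho^*Y}=\rho^*c_Y$.

The next two lemmas are standard.

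\begin{lemma}\label{cons}
Let $(X_s)_{s\in S}$ be a continuous family of integral $d$-cycles in $M$. Let $A\subset M$ be analytic, let $\gamma\in H^{2d}_A(M)$, and let $w$ be an isolated point of $|X_{s_0}|\cap A$. Then the degree of $\gamma\cap[X_s]$ in a small ball $W$ around $w$ is constant for $s$ near $s_0$.
\end{lemma}

\parag{Proof} We work in a local embedding. Let $K$ be the union of the sets $|X_s|\cap\overline W$, for $s$ in a small compact neighbourhood of $s_0$. Then $K$ is compact and $K\cap\partial W$ avoids $A$. So $\gamma$ defines a \v{C}ech class of the pair $(K,K\cap\partial W)$. This class extends to a pair of compact polyhedral neighbourhoods. There a multiple of it is integral, and it is represented by a closed form $\omega$ vanishing near $K\cap\partial W$. The degree equals $\int_{X_s\cap W}\omega$. It is therefore continuous in $s$ and takes its values in a discrete set.\fin

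\begin{lemma}\label{diag}
Let $\Delta$ be the diagonal of a rationally smooth space $N$. The projection $M\times N\to M$ identifies $(X\times Y)._{f\times\id}\Delta$ with $X._fY$.
\end{lemma}

\parag{Proof} We may assume $X$ irreducible. Then $(X\times N)._{f\times\id}\Delta$ is a multiple of the graph of $f_{|X}$. Slicing at a smooth point $w$ of $X$ shows that the factor is the degree of $c_\Delta\cap[\{y\}\times N]$ for $y=f(w)$. This degree is locally constant in $y$ by lemma \ref{cons}, and it is $1$ at smooth points. It remains to take the cap product with the pull-back of $c_Y$.\fin

An {\bf isolated coincidence at} $x\in N$ is a pair of holomorphic germs $f,g:(Z,z)\to(N,x)$ such that $Z$ has pure dimension $n$ and $z$ is isolated in $\{f=g\}$. Its {\bf index} $i_z(f,g)\in\Q$ is the coefficient of $z$ in $Z._{(f,g)}\Delta$.

\begin{defn}
A complex space is {\bf\em positively smooth} if it is rationally smooth and all its isolated coincidences have strictly positive index.
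\end{defn}

Manifolds are positively smooth, because there the index is the local degree of the finite map $f-g$.

\begin{prop}\label{pos}
Let $N$ be positively smooth of dimension $n$, let $f,g:M\to N$ be holomorphic, and let $X$ be a $d$-cycle in $M$.
\begin{enumerate}[i)]
\item Every component of $|X|\cap\{f=g\}$ has dimension at least $d-n$. Those of dimension $d-n$ have a positive coefficient in $X._{(f,g)}\Delta$.
\item Let $Y$ be a cycle of codimension $p$ in $N$. Every component of $|X|\cap f^{-1}|Y|$ has dimension at least $d-p$. Those of dimension $d-p$ have a positive coefficient in $X._fY$.
\end{enumerate}
\end{prop}

\parag{Proof} By lemma \ref{diag} it suffices to prove i), and we may assume $X$ irreducible. Let $z$ be a general point of a component $C$ of dimension $k\leq d-n$. In a local embedding centred at $z$, take a general linear map $u:X\to\C^{d-n}$. Its fibres $X_s$, with classes $u^*c_{\{s\}}\cap[X]$, form a continuous family of $n$-cycles, and $u_{|C}$ is an immersion at $z$. Each component of $X_0$ through $z$ carries an isolated coincidence. Hence $X_0._{(f,g)}\Delta$ has positive degree at $z$.

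By lemma \ref{cons}, $X_s$ meets $C$ near $z$ for all small $s$. So $k=d-n$ and $u$ is a coordinate system on $C$. The coefficient of $C$ is then the degree of $u^*c_{\{0\}}\cap(X._{(f,g)}\Delta)=X_0._{(f,g)}\Delta$.\fin

Point ii) below is the analogue of the stability theorem [BM, theorem 1.1.6].

\begin{prop}\label{stab}
\begin{enumerate}[i)]
\item A product of two positively smooth spaces is positively smooth.
\item Let $\pi:N'\to N$ be surjective and equidimensional, with $N'$ positively smooth and $N$ normal. Then $N$ is positively smooth.
\end{enumerate}
In particular nearly smooth spaces are positively smooth.
\end{prop}

\parag{Proof} i) Let $(f_1,f_2),(g_1,g_2):(Z,z)\to N_1\times N_2$ be an isolated coincidence. Apply proposition \ref{pos} i) to $N_1$ and then to $N_2$. It shows that the germ $\{f_1=g_1\}$ has pure dimension $\dim N_2$, and that $Z_1:=Z._{(f_1,g_1)}\Delta_{N_1}$ is a cycle with this support. The index is the degree of $Z_1._{(f_2,g_2)}\Delta_{N_2}$, which is positive.

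ii) Locally on $N'$ we can complete $\pi$ to a finite map onto an open subset of $N\times\C^d$. If $N\times\C^d$ is positively smooth near $(x,0)$, then so is $N$ near $x$: use the pairs $(f\times\id,g\times0)$ on $Z\times\C^d$. So we may assume that $\pi$ is finite and proper.

The trace makes $\Q_N$ a direct summand of $\pi_*\Q_{N'}$. Since $N$ is locally irreducible, it is therefore rationally smooth. Let $(f,g)$ be an isolated coincidence on an irreducible germ $Z$. There is a finite cover $Z'\to Z$, of some degree $k$, on which $f$ and $g$ lift to maps $f',g'$ into $N'$. By (\ref{proj}),
$$k\,i_z(f,g)=\deg\big(Z'._{(f',g')}(\pi\times\pi)^*\Delta\big).$$
This is positive by i) and by proposition \ref{pos} ii) for $N'\times N'$.\fin

\subsection{Ascent along isotopically trivial groups}

An {\em action} of a connected complex Lie group $G$ on a germ $(N,x)$ is a homomorphism $G\to\Aut(N,x)$ given by a holomorphic map defined near $G\times\{x\}$ in $G\times N$.

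Suppose that $N$ is rationally smooth, and let $(f,g)$ be an isolated coincidence at $x$. The set $\mathcal C=\{(t,w): f(w)=t\,g(w)\}$ is analytic near $G\times\{z\}$, and it is finite over $G$ near $(1,z)$. So $G\times\{z\}$ is one of its components. The other components meet it along a nowhere dense analytic set $\Lambda\times\{z\}$. By lemma \ref{cons}, $i_z(f,tg)$ is constant on the connected set $G\setminus\Lambda$. We call its value the {\bf generic index} $i^G(f,g)$.

\begin{lemma}\label{generic}
Let $N$ be rationally smooth. Suppose that for every $x\in N$ some connected group $G_x$, possibly trivial, acts on $(N,x)$ so that all isolated coincidences at $x$ have positive generic index. Then $N$ is positively smooth.
\end{lemma}

\parag{Proof} We treat all points of $N$ together, by induction on the length
$$\ell_z(f,g):=\dim_{\C}\mathcal O_{Z,z}\big/(f,g)^*\mathcal I_\Delta\ \geq1.$$
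Take $t\in G_x\setminus\Lambda$ close to $1$. Let $z,w_1,\dots,w_r$ be the solutions of $f=tg$ near $z$, where $r\geq0$. Lemma \ref{cons} gives
$$i_z(f,g)=i^{G_x}(f,g)+\sum_j i_{w_j}(f,tg).$$
The length of the fibres of a finite map is upper semicontinuous, so
$$\ell_z(f,g)\geq\ell_z(f,tg)+\sum_j\ell_{w_j}(f,tg).$$
Thus each $w_j$ has length less than $\ell_z(f,g)$. Its index is positive by the induction hypothesis.\fin

\begin{defn}
A finite subgroup of $\Aut(N,x)$ is {\bf\em isotopically trivial} if it lies in the image of a connected complex Lie group acting on $(N,x)$.
\end{defn}

\begin{thm}\label{ascent}
Let $N$ be a normal space of pure dimension. Suppose that every $x\in N$ admits an isotopically trivial finite group $\Gamma\subset\Aut(N,x)$ such that the germ $(N,x)/\Gamma$ has a positively smooth representative. Then $N$ is positively smooth.
\end{thm}

\parag{Proof} Let $G$ be a connected group whose image contains $\Gamma$, and let $\pi$ be the quotient map. A path in $G$ gives a homotopy of germs of pairs $(N,N\setminus\{x\})$. So $\Gamma$ acts trivially on $H^j_{\{x\}}(N)$, and this group equals $H^j_{\{\pi(x)\}}(N/\Gamma)$. Hence $N$ is rationally smooth.

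Let $(f,g)$ be an isolated coincidence at $x$. Lift each $\gamma\in\Gamma$ to $\tilde\gamma\in G$, and choose $t\in G$ with $\tilde\gamma t\notin\Lambda$ for all $\gamma$. Then $(\pi f,\pi tg)$ is an isolated coincidence. The pull-back of the diagonal by $\pi\times\pi$ is the sum of the graphs of the elements of $\Gamma$. Therefore
$$0<i_z(\pi f,\pi tg)=\sum_{\gamma\in\Gamma}i_z(f,\tilde\gamma tg)=|\Gamma|\;i^G(f,g),$$
and lemma \ref{generic} applies.\fin

\section{Spaces with symmetries}

\subsection{Hypersurfaces}

\begin{thm}\label{BP}
Let $n\geq2$.
\begin{enumerate}[i)]
\item Let $F(x_1,\dots,x_n)$ have an isolated critical point and be homogeneous of degree $d$ for positive integral weights. If $a$ is prime to $d$, then $\{x_0^a=F\}$ is positively smooth.
\item A hypersurface $x_0^{a_0}+\dots+x_n^{a_n}=0$, with all $a_i\geq2$, is positively smooth if and only if it is rationally smooth.
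\end{enumerate}
\end{thm}

\parag{Proof} These spaces are normal, and smooth outside the origin. So the hypothesis of theorem \ref{ascent} has to be checked only at the origin.

i) Let $w_i$ be the weights. The group $\C^*$ acts with weights $(d,aw_1,\dots,aw_n)$. Its subgroup $\mu_a$ acts faithfully on $x_0$ and fixes the other variables. The quotient is $\C^n$.

ii) We use Brieskorn's graph theorem ([Bk], [BG, 9.3]). It says that the link is a rational homology sphere exactly in the following two cases.
\begin{itemize}
\item Some exponent is prime to all the others.
\item The even exponents are odd in number, have pairwise greatest common divisor $2$, and are prime to the odd exponents.
\end{itemize}
The first case is covered by i). In the second, let $2b_0,\dots,2b_{2m}$ be the even exponents and put $b=\prod b_i$. Let $c$ be the product of the odd exponents and $F$ the sum of the terms with odd exponent. Let $\C^*$ act with weights $2bc/a_i$. Its subgroup $\mu_{b_i}$ acts faithfully on $x_i$ and fixes the other variables. So the quotient by $\mu_b=\prod\mu_{b_i}$ is
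$$N'=\{y_0^2+\dots+y_{2m}^2+F=0\}.$$
The connected group $SO(2m+1,\C)\times\C^*$ acts on $N'$, with weight $c$ on the $y_i$ and weights $2c/a_j$ on the other variables. The element $(\mathrm{diag}(1,-1,\dots,-1),-1)$ changes only the sign of $y_0$, and the quotient by it is $\C^n$. We conclude by applying theorem \ref{ascent} twice.\fin

\parag{Remark} For $n\geq3$ the links of these singular points are simply connected. So they are not quotient singularities, and by [X], [Li] none of these spaces is nearly smooth.

\subsection{Torus actions of complexity one}

\begin{thm}\label{torus}
Let $N$ be a normal algebraic variety on which an algebraic torus $T$ acts with an orbit of codimension at most one. Then $N$ is positively smooth if and only if it is rationally smooth.
\end{thm}

\parag{Proof} Assume $N$ rationally smooth and fix $x\in N$. By Sumihiro's theorem and Luna's slice theorem, the germ $(N,x)$ is the product of a smooth germ and the germ at a fixed point of a normal affine variety with a torus action of the same kind. So we may assume that $N$ is affine of dimension $n$, that $x$ is fixed and that $T$ acts faithfully. By theorem \ref{ascent} it suffices to find a finite group $\Gamma\subset T$ such that $N/\Gamma$ is nearly smooth near $x$.

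If $\dim T=n$, then $N$ is toric. Suppose that $\dim T=n-1$ and that there is a non-constant invariant regular function. Then $N$ is given by a polyhedral divisor on a smooth affine curve [AH]. Locally over this curve its algebra is generated by monomials in a local coordinate and the characters of $T$, so $(N,x)$ is again a toric germ. A rationally smooth toric germ is simplicial, hence a quotient singularity. In both cases we take $\Gamma=1$.

There remains the case where $\dim T=n-1$ and all invariant regular functions are constant. Then a one-parameter subgroup contracts $N$ to $x$, and the invertible regular functions are constant.

\smallskip
{\em Step 1: divisors.} Since $N$ is a rationally smooth cone, $H_j(N)=0$ for $j<2n$. The singular set has codimension at least two, so $H^1(N_{reg})=H^2(N_{reg})=0$. Thus a smooth projective compactification of $N_{reg}$ has $H^1=0$, and its $H^2$ is spanned by boundary divisors. It follows that every Weil divisor on $N$ has a principal multiple. It also follows that the smooth projective curve $C$ with function field $\C(N)^T$ is $\PP^1$.

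\smallskip
{\em Step 2: a finite map.} This step follows Brion. At a rationally smooth attractive fixed point one has $n=\sum\dim N^{T'}$, where $T'$ runs over the subtori of codimension one [Br, theorem 18]. Choose a homogeneous system of parameters on each $N^{T'}$, and lift these functions to semi-invariants $y_1,\dots,y_n$ on $N$. Their common zero set is $T$-stable and contains no orbit of dimension one. By Borel's fixed point theorem, applied to its projectivization, it is $\{x\}$.

By step 1 we may replace $y_i$ by a semi-invariant whose zero set is a single component $D_i$ of $\{y_i=0\}$. The map $y:N\to\C^n$ is finite and surjective. So the kernel $\Gamma$ of the action of $T$ on $\C^n$ is finite. The invariant Laurent monomials in the $y_i$ are the powers of one monomial $\phi\in\C(C)$.

\smallskip
{\em Step 3: the quotient.} Suppose that $\phi$ has two distinct zeros $p,p'$ on $C$, and let $\chi\in\C(C)$ have divisor $p-p'$. The order along a prime divisor $D$ of $N$ restricts on $\C(C)$ to a non-negative multiple of the order at a point. So $\mathrm{ord}_D\chi\neq0$ implies $\mathrm{ord}_D\phi>0$, and then $D$ is one of the $D_i$. Hence a positive power of $\chi$ is a constant times an invariant monomial, that is, a constant times a power of $\phi$. This is absurd, since $\phi$ vanishes at both $p$ and $p'$.

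So $\phi$ has only one zero, and likewise only one pole. Write $\phi=\psi^k$ with $\C(C)=\C(\psi)$. The characters trivial on $\Gamma$ are generated by the weights of the $y_i$. Therefore $\C(N/\Gamma)=\C(y_1,\dots,y_n,\psi)$, and this field embeds over $\C(y)$ into $\C(y_1^{1/k},\dots,y_n^{1/k})$. Taking integral closures of $\C[y]$, we obtain a finite surjection $\C^n\to N/\Gamma$.\fin

\subsection{A formula for cones}

Let $E\subset\PP^r$ be projectively normal, of dimension $n-1\geq1$ and degree $e$, with hyperplane class $h$. Let $N$ be the affine cone over $E$. By the Gysin sequence, $N$ is rationally smooth if and only if $E$ is rationally smooth and has the Betti numbers of $\PP^{n-1}$. We assume this.

\parag{Notation} Let $P\subset\PP^{2r+1}$ be the projectivization of the cone $N\times N$, and let $H$ be its hyperplane class. Then $P$ is rationally smooth, of dimension $2n-1$ and degree $e^2$, and $H$ generates its cohomology. Let $\beta:B\to N\times N$ be the blow-up of the origin. It is the total space of $\mathcal O_P(-1)$, with zero section $P$. For a linear automorphism $t$ of $N$, let $\Delta_t\subset B$ be the strict transform of $\{(x,y):x=ty\}$.

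For an isolated coincidence $(f,g)$ at the vertex, let $\tilde Z$ be the normalized blow-up of the ideal generated by the components of $f$ and $g$. Let $\varphi:\tilde Z\to B$ be the induced finite map, and put $D:=\varphi^*P$. The class $H$ is ample on $|D|$, so $H^{n-1}\cdot D>0$.

\smallskip
For $N=\C^n$ the next formula is classical; compare [F, 12.4].

\begin{lemma}\label{blow}
If $(f,tg)$ is an isolated coincidence, then
$$i_z(f,tg)=\frac1e\,H^{n-1}\cdot D+\deg(\tilde Z._\varphi\Delta_t).$$
\end{lemma}

\parag{Proof} We may take $t=1$. The class $B._\beta\Delta$ lies in $H_{2n}(\Delta_1\cup P)=H_{2n}(\Delta_1)\oplus H_{2n}(P)$. So for some $\lambda\in\Q$ we have, with supports in $\Delta_1\cup P$,
$$\beta^*c_\Delta=c_{\Delta_1}+\lambda\,c_P\cup H^{n-1}.$$
The left side restricts to zero in $H^{2n}(P)$, because $\beta$ is constant on $P$. Evaluating on $H^{n-1}\cap[P]$ gives $0=e-\lambda e^2$. Now pull back by $\varphi$ and use (\ref{proj}).\fin

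\begin{cor}\label{flag}
A rationally smooth normal cone over a flag manifold is positively smooth.
\end{cor}

\parag{Proof} A connected linear group $G$ acts transitively on $N\setminus\{0\}$. For each $w\in|D|$, the set of $t\in G$ with $\varphi(w)\in\Delta_t$ is empty or has codimension $n$. Since $\dim|D|=n-1$, the last term in lemma \ref{blow} vanishes for general $t$. Lemma \ref{generic} applies.\fin

\subsection{Weighted homogeneous threefolds}

A {\em fake projective plane} is a smooth projective surface with the Betti numbers of $\PP^2$ and with ample canonical class.

\begin{thm}\label{three}
Let $N$ be a normal affine threefold with a $\C^*$-action contracting it to a point $0$. Suppose that $N\setminus\{0\}$ has at most quotient singularities, and put $E:=(N\setminus\{0\})/\C^*$. Then $N$ is positively smooth if and only if it is rationally smooth and $E$ is not a fake projective plane.
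\end{thm}

We begin with some reductions. For a sufficiently divisible integer $l$, the quotient $N/\mu_l$ is the cone over a projectively normal embedding of $E$. It is rationally smooth if $N$ is. By proposition \ref{stab} and theorem \ref{ascent}, it is positively smooth if and only if $N$ is. So we may assume that $N$ is a rationally smooth cone, and we keep the notation of 2.3.

The surface $E$ has quotient singularities, since $N\setminus\{0\}$ is locally $E\times\C$. Write $K_E\equiv\kappa h$, so that $K_E^2=\kappa^2e$. Both directions of the theorem depend on the sign of the polynomial
$$Q(m):=m^2-\kappa m+\frac2e .$$

\begin{prop}\label{estimate}
Let $(f,g)$ be an isolated coincidence at the vertex, with $Z$ irreducible. There are finitely many numbers $w_a\geq0$ and $m_a>0$ such that $2\sum w_a\leq H^2\cdot D$ and
$$i^{\C^*}(f,g)\ \geq\ \frac1e\Big(H^2\cdot D-2\sum_a w_a\Big)+\sum_a w_a\,Q(m_a).$$
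\end{prop}

\parag{Proof} By (\ref{proj}) we may replace $Z$ by its image in $N\times N$. Then $Z_1:=\varphi_*\tilde Z$ is the strict transform of $Z$. Choose a disc $O\subset\C^*\setminus\Lambda$ and shrink $Z$, so that $z$ is the only solution of $f=tg$ for all $t\in O$. We have to estimate $\deg(c_{\Delta_t}\cap[Z_1])$ for one $t\in O$, so we are free to replace $O$ by any smaller disc.

\smallskip
{\em Step 1: a neighbourhood of the diagonal of $E$.} Near a singular point write $E=W/G$, where $W\subset\C^2$ is a ball and $G$ acts freely outside the origin. Consider the map $(W\times W)/G\to W/G\times W/G$. It is a local isomorphism along the punctured diagonal. So small neighbourhoods of the diagonal in the spaces $(W\times W)/G$ glue with a neighbourhood of the diagonal in $E_{reg}\times E_{reg}$. We obtain a space $U\supset E$ with quotient singularities and a map $U\to E\times E$ with finite fibres. This map identifies $E$ with the diagonal, and it is a local isomorphism at the points of $E_{reg}$.

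Blowing up the diagonal in each chart gives $\sigma:\hat U\to U$, where $\hat U$ has quotient singularities. Let $F$ be the exceptional divisor. With $h$ pulled back from the first factor, we have
\begin{equation}\label{key}
\sigma^*c_E=c_F\cup(-\kappa h-c_F)\qquad\text{in}\quad H^4_F(\hat U)=H_4(F).
\end{equation}
Over $E_{reg}$ this is the key formula [F, 6.7] for a centre with normal bundle $T_E$. The rest of $F$ is a finite union of curves, and restriction to the complement of these curves is injective on $H_4(F)$. This proves (\ref{key}).

\smallskip
{\em Step 2: reduction to divisors on a threefold.} Let $B^\circ\subset B$ be the open set lying over the points $[x:y]\in P$ with $x\neq0$ and $y\neq0$. It is a bundle over $E\times E$ with fibre $\C^*\times\C$. Its part $\Sigma$ over the diagonal carries the function $\tau=x/y$, whose fibres are the $\Delta_t$.

Put $B':=B^\circ\times_{E\times E}U$, with projection $\rho:B'\to B^\circ$. We identify the part of $B'$ over $E\subset U$ with $\Sigma$. By (\ref{proj}), the intersection number of $Z_1$ and $\Delta_t$ in $B^\circ$ equals that of $\rho^*Z_1$ and $\Delta_t$ in $B'$. Remove from $B'$ the closed set $\Sigma\setminus\tau^{-1}(O)$. By the choice of $O$, the set $|\rho^*Z_1|\cap\Sigma$ now lies in the zero section. So it has dimension at most two and is proper over $O$.

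Resolve the components of $\rho^*Z_1$ in such a way that their maps to $U$ lift to $\hat U$. Let $V$ be the disjoint union of these resolutions, each repeated according to its multiplicity. Let $J$ and $A$ be the pull-backs to $V$ of $F$ and of the zero section. After shrinking $O$, the effective $\Q$-divisor $J$ has finitely many components $D_a$, each proper and surjective over $O$. Each $D_a$ has a coefficient $\alpha_a>0$ in $A$. Let $C_a$ be the fibre of $D_a$ over a general $t\in O$, and define $m_a$, $w_a$ and $q_{ab}$ by
$$J=\sum m_a\alpha_aD_a,\qquad w_a=\alpha_a\,h\cdot C_a,\qquad q_{ab}=\alpha_a\alpha_b\,D_a\cdot C_b.$$
The class of $\Delta_t$ in $B'$ is the product of the pull-back of $c_E$ with $\tau^*c_{\{t\}}$. So (\ref{key}) gives
\begin{equation}\label{excess}
\deg(\tilde Z._\varphi\Delta_t)=\sum_b m_b\alpha_b\,(-\kappa h-J)\cdot C_b=-\kappa\sum_b m_bw_b-\sum_{a,b}m_am_bq_{ab}.
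\end{equation}

\smallskip
{\em Step 3: the quadratic term.} For $a\neq b$, the number $D_a\cdot C_b$ is the degree over $O$ of the $1$-cycle $D_a\cdot D_b$. So $q_{ab}=q_{ba}\geq0$. On the zero section of $\Delta_t$ we have $H=h$, hence $A\cdot C_b=-h\cdot C_b$. The components of $A$ other than the $D_a$ meet $C_b$ non-negatively, because $t$ is general. Thus $\sum_aq_{ab}\leq-w_b$. As in the proof of Zariski's lemma,
$$-\sum_{a,b}m_am_bq_{ab}=-\sum_bm_b^2\sum_aq_{ab}+\sum_{a<b}(m_a-m_b)^2q_{ab}\ \geq\ \sum_bm_b^2w_b.$$
With (\ref{excess}) and lemma \ref{blow}, this gives the stated bound for the index.

\smallskip
{\em Step 4: the sum of the $w_a$.} Let $D'$ be the part of the cycle $\varphi_*D$ whose components lie in the Segre variety $\PP^1\times E\subset P$. On this variety $H=p+h$, where $p$ is the class of a fibre over $\PP^1$. Since $H$ and $h$ are nef,
$$H^2\cdot D\ \geq\ H^2\cdot D'\ \geq\ 2\,p\cdot h\cdot D'.$$
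If $w_a>0$, the image of $D_a$ is a surface in $O\times E$ whose general point lies over $E_{reg}$. There $\rho$ is a local isomorphism, so $V$ is locally a modification of $Z_1$. By the projection formula, the direct image of $\sum_{w_a>0}\alpha_aD_a$ is at most the restriction of $D'$ over $O$. Taking the degrees of the fibres over $t$, we get $\sum w_a\leq p\cdot h\cdot D'$.\fin

For the other direction we need a fact about bundles on curves.

\begin{lemma}\label{section}
Let $\mathcal G$ be a semistable bundle of rank two and positive degree on a smooth projective curve. Its pull-back to some finite cover has a nowhere vanishing section.
\end{lemma}

\parag{Proof} On the ruled surface of lines in $\mathcal G$, let $R$ be the relative anticanonical class and $p$ the class of a fibre. We have $R^2=0$ and $R\cdot p=2$. By semistability $R+\frac12p$ is ample [La, 1.5.A]. The tautological subbundle has class $\frac12((\deg\mathcal G)p-R)$, and its product with $R+\frac12p$ is $\deg\mathcal G-\frac12>0$. So two general curves in a large multiple of $R+\frac12p$ give, on a common finite cover, two distinct line subbundles $A_1,A_2\subset\mathcal G$ of positive degree.

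A high power of $A_j$ has two sections without common zero. By extracting their roots we make $A_j$ globally generated on a further cover. Choose a non-zero section $s_1$ of $A_1$ which does not vanish at the finitely many points where $A_1=A_2$. Choose a section $s_2$ of $A_2$ which does not vanish at the zeros of $s_1$. Then $s_1+\varepsilon s_2$ has no zero for small $\varepsilon\neq0$.\fin

\begin{prop}\label{fake}
Let $E$ be a fake projective plane, embedded by $|kK_E|$ with $k$ large. The cone $N$ over $E$ has an isolated coincidence of negative index.
\end{prop}

\parag{Proof} Here $\kappa=1/k$ and $e=9k^2$, so
$$Q(m)=\Big(m-\frac1{3k}\Big)\Big(m-\frac2{3k}\Big).$$
We construct a pair for which proposition \ref{estimate} is an equality, with the single value $m=5/(9k)$.

By Yau's theorem [Y], $E$ is a free quotient of the ball of negative lines of a hermitian form of signature $(2,1)$ on $\C^3$. Let $\Pi\subset SU(2,1)$ be the inverse image of $\pi_1(E)$. The canonical bundle of the ball is equivariantly $\mathcal O(-3)$, and $N\setminus\{0\}$ is the complement of the zero section in $K_E^{-k}$. So $v\mapsto v^{-3k}$ defines a $\Pi$-invariant holomorphic map $\Phi$ from the set of negative vectors to $N\setminus\{0\}$. It is homogeneous of degree $-3k$.

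\smallskip
{\em A curve.} Since $E$ is K\"ahler--Einstein, $T_E$ is semistable. By [MR] so is its restriction to a general curve of high degree, and this persists on finite covers. Let $\nu:C\to E$ be a finite cover of such a curve, of degree divisible by $3$. The obstruction in $H^2(C,\mu_3)$ to lifting $\pi_1(C)\to\pi_1(E)$ to $\Pi$ then vanishes. We get a flat bundle $\mathcal V$ of rank three and degree zero, with a subbundle $L$ of negative lines, such that
$$L^3=\nu^*K_E,\qquad \mathcal V/L=L\otimes\nu^*T_E.$$
The map $\Phi$ is defined on the negative vectors of $\mathcal V$. After a further cover we can write $L=\Theta^3$. The bundle $(\mathcal V/L)\otimes\Theta^2$ is semistable of degree $\deg\Theta>0$. By lemma \ref{section} we may assume that there is a subbundle $\iota:\Theta^{-2}\to\mathcal V/L$.

\smallskip
{\em The germ and the maps.} The pairs $(\xi,v)\in\Theta^{-1}\times_C\mathcal V$ with $v\bmod L=\iota(\xi^2)$ form a bundle of affine lines over the total space of $\Theta^{-1}$. Add its section at infinity. Locally on $C$, choose a frame $\vartheta$ of $\Theta$, put $\epsilon=\vartheta^3$, and lift $\iota(\vartheta^{-2})$ to a section $\epsilon'$ of $\mathcal V$. The formulas
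$$\xi=a\,\vartheta^{-1},\qquad v=b^{-1}\epsilon+a^2\epsilon'$$
define fibre coordinates $(a,b)$, in which the section at infinity is $\{b=0\}$. The curve $C_0=\{a=b=0\}$ has the negative normal bundle $\Theta^{-1}\oplus L^{-1}$. By [Gr] it can be contracted, which gives a normal germ $(Z,z)$ of dimension three. Put
$$f:=\Phi(\xi^{-3})=a^{9k}\,\Phi(\epsilon),\qquad g:=\Phi(v)=b^{3k}\,\Phi(\epsilon+a^2b\,\epsilon').$$
These maps are holomorphic near $C_0$ and vanish on it, so they descend to $Z$.

The induced maps to $E$ are given by the lines $[\epsilon]$ and $[\epsilon+a^2b\,\epsilon']$. Near $C_0$ they pull back the ideal of the diagonal of $E$ to $(a^2b)$. So $f=g$ forces $ab=0$, and then $a=b=0$. Hence $(f,g)$ is an isolated coincidence.

\smallskip
{\em The index.} The components of $f$ and $g$ generate $(a^{9k},b^{3k})$, so $\tilde Z$ is the blow-up of $(a^3,b)$. Its reduced exceptional divisor is $D_1\simeq C\times\PP^1$, with coordinate $s=b/a^3$ on $\PP^1$, and $D=9kD_1$. The map $\varphi$ sends $D_1$ onto $\PP^1\times\nu(C)$, with $\tau=s^{-3k}$. Let $\eta>0$ be the degree of $h$ on a fibre of $\tau:D_1\to\PP^1$. Since $h^2\cdot D_1=0$, we have $H^2\cdot D=18k\eta$.

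As $E$ is smooth, the computation (\ref{excess}) can be made directly on the smooth open set $\{s\neq0,\infty\}$ of $\tilde Z$. There $J=\mathrm{div}(a^2b)=5D_1$, and $D_1$ has degree $-\eta/(9k)$ on a fibre of $\tau$. Lemma \ref{blow} gives
$$i_z(f,g)=\frac{18k\eta}{9k^2}+5\Big(-\frac\eta k+\frac{5\eta}{9k}\Big)=-\frac{2\eta}{9k}<0.$$
\fin

\parag{Proof of theorem \ref{three}} Suppose that $E$ is a fake projective plane. Then $\mathrm{Pic}(E)\otimes\Q$ is spanned by $K_E$, so we can choose $l$ such that $N/\mu_l$ is the cone of proposition \ref{fake}. Hence $N$ is not positively smooth.

Suppose that $E$ is not a fake projective plane. We claim that $Q(m)>0$ for all $m>0$. This is clear if $\kappa\leq0$. If $\kappa>0$, then $E$ has at least one singular point. For a projective surface with quotient singularities and ample canonical class, the orbifold Bogomolov--Miyaoka--Yau inequality [KNS] reads
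$$K_E^2\ \leq\ 3\Big(\chi_{top}(E)-\sum_x\big(1-|G_x|^{-1}\big)\Big),$$
where the $G_x$ are the local fundamental groups. Here $\chi_{top}(E)=3$, so $K_E^2\leq15/2$. The discriminant of $Q$ is $(K_E^2-8)/e<0$, which proves the claim.

Since $H^2\cdot D>0$, proposition \ref{estimate} now shows that all generic indices at the vertex are positive. At the other points $N$ is nearly smooth. Lemma \ref{generic} completes the proof.\fin

\parag{Remark} A fake projective plane has infinite fundamental group. So the exception cannot occur if $N\setminus\{0\}$ is simply connected. In particular, every rationally smooth weighted homogeneous isolated complete intersection singularity of dimension three is positively smooth.

\section{Geometric intersection theory in a positively smooth complex space}

\subsection{The intersection product}

We say that $X._fY$ is {\em defined} if $|X|\cap f^{-1}|Y|$ is empty or has dimension $\dim X-\mathrm{codim}\,Y$. For $f=\id_N$ we write $X\cap_NY$.

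\begin{thm}\label{main}
Let $N$ be positively smooth. For instance, $N$ may be obtained by products and normal equidimensional images from manifolds and from the positively smooth spaces of section 2. Let $f:M\to N$ be holomorphic. Whenever the products below are defined, the following hold.
\begin{enumerate}[i)]
\item $X._fY$ is a cycle with positive rational coefficients, and its support is the whole of $|X|\cap f^{-1}|Y|$. Its formation is local and bilinear.
\item Every point of $N$ has a neighbourhood $N'$ and an integer $d\geq1$ such that $d\,(X._fY)$ is integral on $f^{-1}(N')$, for all $f$ and all integral $X$ and $Y$. If $N$ is an integral homology manifold, one can take $d=1$.
\item We have $c_{X\cap_NY}=c_X\cup c_Y$, and $\cap_N$ is commutative and associative.
\item If $f$ is proper on $|X|$, then $f_*(X._fY)=f_*X\cap_NY$.
\item If $M$ is positively smooth, then $X._fY=X\cap_M(M._fY)$.
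\item If $g:N\to N_1$ is a holomorphic map to a positively smooth space, then $(X._fY)._{g\circ f}Y_1=X._f(Y._gY_1)$.
\item If $N$ is nearly smooth, these products are those of {\rm[BM]}.
\end{enumerate}
\end{thm}

\parag{Proof} Point i) is proposition \ref{pos}. Local cohomology groups with integer coefficients are finitely generated. So near each point of the diagonal some multiple $d\,c_\Delta$ comes from integral cohomology with supports, and ii) follows from lemma \ref{diag}. For an integral homology manifold, $c_\Delta$ itself is integral by duality.

Point iv) is (\ref{proj}). Points iii), v) and vi) follow from (\ref{def}) and the associativity and commutativity of cup and cap products.

For vii), let $q:\tilde N\to N$ be a local model of degree $k$, with $\tilde N$ smooth. The cycles $q^*X$ and $q^*Y$ of 1.1 are the pull-backs used in [BM]. By (\ref{proj}) we have $q_*(q^*X\cap_{\tilde N}q^*Y)=k\,X\cap_NY$, which is the defining formula of [BM, theorem 3.1.5]. The $f$-product of [BM] is derived from this one by a graph embedding, so it agrees with ours by (\ref{proj}).\fin

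The next statement is formal. It shows that the exceptions in theorem \ref{three} are not caused by our choice of definition.

\begin{prop}\label{max}
Let $N$ be a connected normal space of dimension $n$. Suppose that there is a class $\delta\in H^{2n}_\Delta(N\times N)$ which restricts to the fundamental class of $\Delta$ on the smooth part. Suppose also that $\delta\cap[X]$ has positive degree for every germ of an $n$-cycle $X$ meeting $\Delta$ in exactly one point. Then $N$ is positively smooth and $\delta=c_\Delta$.
\end{prop}

\parag{Proof} Let $\mathbb D$ be the dualizing complex of $N$. The exceptional inverse image of $\Q_{N\times N}$ on the diagonal is $R\mathcal Hom(\mathbb D,\Q_N)$. So $\delta$ is a morphism $\mathbb D[-n]\to\Q_N[n]$, invertible over $N_{reg}$. Let $a:\Q_N[n]\to IC_N$ and $b:IC_N\to\mathbb D[-n]$ be the canonical morphisms of the intersection complex. The endomorphisms $\delta ba$ and $a\delta b$ are scalars, and they are non-zero on $N_{reg}$. Hence $\Q_N[n]\simeq IC_N$ is self-dual, and $N$ is rationally smooth.

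The group $H^{2n}_\Delta(N\times N)$ then has dimension one, so $\delta=c_\Delta$. Finally, an isolated coincidence is a finite map germ, and its index is the degree of $\delta\cap[(f,g)_*Z]$.\fin

\subsection{Analytic families}

A space is {\em weakly normal} if every continuous function on an open subset which is holomorphic outside a nowhere dense analytic set is holomorphic.

\begin{thm}\label{families}
Let $f:M\to N$ be holomorphic, with $N$ positively smooth. Let $(X_s)_{s\in S}$ and $(Y_s)_{s\in S}$ be analytic families of cycles in $M$ and $N$ such that $X_s._fY_s$ is defined for all $s$. Then the family $(X_s._fY_s)_{s\in S}$ is continuous, and its set-theoretic graph is analytic. If $S$ is weakly normal, the family is analytic.
\end{thm}

\parag{Proof} The statement is local, so we may assume $X_s$ and $Y_s$ integral. By theorem \ref{main} ii) we may choose $d$ such that all the cycles $W_s:=d\,(X_s._fY_s)$ are integral. By theorem \ref{main} i) their set-theoretic graph is
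$$\{(s,w): w\in|X_s|,\ f(w)\in|Y_s|\},$$
which is analytic.

Take a scale adapted to $W_{s_0}$, with polydiscs $U$ and $U'$ and projection $\pi$ to $U$. The graph is closed, so the scale is adapted to $W_s$ for $s$ in a neighbourhood $S'$ of $s_0$. By lemma \ref{diag}, the $0$-cycle $W_{s,u}$ cut out on $W_s$ by $\pi=u$ is
$$d\,\big((\pi-u)^*c_{\{0\}}\cup(f\times\id)^*c_\Delta\big)\cap[X_s\times Y_s].$$
Apply lemma \ref{cons} to the continuous family $X_s\times Y_s\times\{u\}$, near each point of such a $0$-cycle. It shows that $(s,u)\mapsto W_{s,u}$ is a continuous map $S'\times U\to\Sym^k(U')$. This proves that the family is continuous.

The graph is finite over $S'\times U$. Outside a nowhere dense analytic subset of $S'\times U$ it is an unramified covering of a manifold, and the multiplicities are locally constant on its sheets. So the map is holomorphic there. If $S$ is weakly normal, then so is $S'\times U$, and the map is holomorphic everywhere.\fin

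\parag{Example} The last assertion fails without a hypothesis on $S$, even when $N$ is nearly smooth. Let $q(u,v)=(u^2,v^2,uv)$ and $N=\C^2\times q(\C^2)$. Let $S$ be the image of the unit disc under $s\mapsto(s^4,s^5,s^6)$. The holomorphic functions on $S$ are the power series in $s$ with no terms in $s$, $s^2$, $s^3$ or $s^7$.

Let $Y\subset N$ be the graph of $q$. Let $X_s$ be the graph of the map sending $(t_1,t_2)$ to
$$q(s^2+s^4t_2,\ s^3-s^5t_2)=\big(s^4+2s^6t_2+s^8t_2^2,\ \ s^6-2s^8t_2+s^{10}t_2^2,\ \ s^5-s^9t_2^2\big).$$
This map is holomorphic on $S\times\C^2$. So $(X_s)_{s\in S}$ is a flat family, and hence an analytic family of cycles.

The intersection of $X_s$ and $Y$ is given by $(t_1,t_2)=\pm(s^2+s^4t_2,\ s^3-s^5t_2)$. For $s=0$ it is the origin. For $s\neq0$ it consists of two smooth points of $N$, where the intersection is transversal. At these points
$$t_1=s^2+\frac{s^7}{1+s^5}\qquad\text{and}\qquad t_1=-s^2+\frac{s^7}{1-s^5}.$$
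So the trace of $t_1$ on $X_s\cap_NY$ is $2s^7/(1-s^{10})$, which is not holomorphic on $S$. The family $(X_s\cap_NY)_{s\in S}$ is therefore not analytic. Thus [BM, theorem 3.3.2] needs a restriction on the parameter space, such as weak normality.\hfill$\square$

\parag{References}
\begin{itemize}
\item{[AH]} Altmann, K. and Hausen, J. {\it Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006), 557--607.
\item{[AS]} Andersson, M. and Samuelsson Kalm, H. {\it On proper intersections on a singular analytic space}, arXiv:2112.11247.
\item{[BM]} Barlet, D. and Magn\'usson, J. {\it On the nearly smooth complex spaces}, arXiv:1710.08105. Numbering refers to the version of October 2017.
\item{[BM.14]} Barlet, D. and Magn\'usson, J. {\it Cycles analytiques complexes I}, Cours sp\'ecialis\'es 22, SMF (2014).
\item{[BH]} Borel, A. and Haefliger, A. {\it La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.
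\item{[BG]} Boyer, C. and Galicki, K. {\it Sasakian geometry}, Oxford University Press (2008).
\item{[Bk]} Brieskorn, E. {\it Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966), 1--14.
\item{[Br]} Brion, M. {\it Equivariant cohomology and equivariant intersection theory}, arXiv:math/9802063.
\item{[F]} Fulton, W. {\it Intersection theory}, second edition, Springer (1998).
\item{[Gr]} Grauert, H. {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.
\item{[Kl]} Kleiman, S. {\it The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.
\item{[KNS]} Kobayashi, R., Nakamura, S. and Sakai, F. {\it A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A 65 (1989), 238--241.
\item{[La]} Lazarsfeld, R. {\it Positivity in algebraic geometry I}, Springer (2004).
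\item{[Li]} Liu, Z. {\it Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.
\item{[MR]} Mehta, V. and Ramanathan, A. {\it Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. 258 (1982), 213--224.
\item{[Mu]} Mumford, D. {\it The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.
\item{[V]} Vistoli, A. {\it Alexander duality in intersection theory}, Compositio Math. 70 (1989), 199--225.
\item{[X]} Xu, Z. {\it Finite covers and quotient singularities}, arXiv:2612.24504.
\item{[Y]} Yau, S.-T. {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.
\end{itemize}

\end{document}
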